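\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the limit laws\\[1mm] for cotangent and Diophantine sums}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borda, Fr\"uhwirth and Hauke proved stable limit laws for $\sum_{n=1}^N f(n\alpha)/n^p$, where $\alpha$ is random and $f$ is a periodic function with a singularity of order $p\ge 1$. We give a short proof that needs neither continued fractions nor the theory of mixing random variables. For $p=1$ it also improves the rate of convergence from $(\log N)^{-1/4}(\log\log N)^{1/4}$ to $(\log N)^{-1/2}(\log\log N)^2$. The tools are Parseval's identity, the elementary bound for Ramanujan sums, and an overlap estimate for pairs of fractions.
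\end{abstract}

\section{Introduction}

The size of sums such as
\[ \sum_{n=1}^N \frac{\cot(\pi n\alpha)}{n} \qquad\text{and}\qquad \sum_{n=1}^N \frac{|\cot(\pi n\alpha)|}{n} \]
is governed by the rational approximations to $\alpha$. The subject goes back to Hardy and Littlewood \cite{HL}. For random $\alpha$, the limit distributions were determined by Borda, Fr\"uhwirth and Hauke \cite{BFH}. We give a much shorter proof of their theorems, with the same constants and faster rates.

Let $\lambda$ be the Lebesgue measure, and let $\alpha\in[0,1]$ be random with law $\mu\ll\lambda$ and density $\rho$. Rates of convergence refer to the Kolmogorov metric, that is, to the uniform distance between distribution functions on $\mathbb{R}$ or $\mathbb{R}^2$. They are proved under the condition
\begin{equation}\label{bv}
\rho \text{ has total variation at most } L \text{ on } [0,1],
\end{equation}
which implies $\rho\le 1+L$. The condition used in \cite{BFH} is stronger: there $\rho$ is $L$-Lipschitz and bounded away from zero.

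For $p\ge1$, the stable laws $\Stab(1/p,0)$ and $\Stab(1/p,1)$ have characteristic functions $\exp(-|t|^{1/p})$ and $\exp\Lambda_p(t)$, where
\[ \Lambda_1(t)=-|t|-\frac{2i}{\pi}t\log|t|, \qquad \Lambda_p(t)=-|t|^{1/p}\Big(1-i\operatorname{sgn}(t)\tan\frac{\pi}{2p}\Big)\quad (p>1). \]
Thus $\Stab(1,0)$ is the standard Cauchy law. With $\gamma$ denoting Euler's constant, put
\[ c=\gamma+\log\frac{2\pi}{3}-\frac{12\zeta'(2)}{\pi^2}-1 . \]

\begin{thm}\label{cot}
For every $\mu\ll\lambda$,
\[ \frac{1}{\log N}\sum_{n=1}^N\frac{\cot(\pi n\alpha)}{n}\overset{d}{\to}\Stab(1,0), \qquad \frac1{\log N}\bigg(\sum_{n=1}^N\frac{|\cot(\pi n\alpha)|}{n}-E_N\bigg)\overset{d}{\to}\Stab(1,1), \]
where $\pi E_N=(\log N)^2+2\log N\log\log N-2(c+\log\frac\pi4)\log N$. If \eqref{bv} holds, both rates are $\ll_L(\log N)^{-1/2}(\log\log N)^2$.
\end{thm}

To our knowledge, the only previous proof of this result and of the more general Theorem \ref{main} is that of \cite{BFH}. It treats the terms far from the singularity by Schmidt's method \cite{SCH}, and converts the others into a sum over partial quotients. This requires the Gauss--Kuzmin theorem, a Berry--Esseen theorem for the logarithms of the convergent denominators, Heinrich's estimates for $\psi$-mixing sequences, and a long computation of correction constants. None of this is needed here. We work directly with the numbers $q^2(\alpha-a/q)$, where $a/q$ is a reduced fraction, and show that they behave like a Poisson process.

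The derivation of stable laws from Poisson-distributed small denominators is a known strategy. Dolgopyat and Fayad \cite{DF} used it to extend Kesten's theorem \cite{KE} to higher dimensions. Like them, we group the multiples of each primitive vector and discard the nonresonant terms in $L^2$. The closest Poisson theorem we know is that of El-Baz, Str\"ombergsson and Wu \cite[Theorem 4.2]{ESW}, which concerns the same points. It is qualitative, and is proved through the $\psi$-mixing of continued fractions. Ghosh, Kirsebom and Roy \cite{GKR} obtained Poisson approximation with a rate for large partial quotients by the Chen--Stein method. We borrow from that method \cite{AGG} the separation of nearby and distant dependence. Our Lemma \ref{pairs} is the overlap estimate of Duffin and Schaeffer \cite{DS} and Schmidt \cite{SCH}, with monotone weights as in \cite[Lemma 7]{BFH}.

The simplification comes from the use of Ramanujan sums. The same elementary bound for them gives both the independence of distant denominators (Lemma \ref{distant}) and the concentration of the terms far from the singularity (Lemma \ref{away}).

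\section{Main results}

Let $\langle x\rangle$ be the representative of $x$ modulo $1$ in $(-1/2,1/2]$, and let $\|x\|=|\langle x\rangle|$. Given $p\ge1$ and measurable $1$-periodic functions $g_1,g_2$, define
\[ f_1(x)=\frac{\one_{\{\langle x\rangle>0\}}}{\|x\|^p}+g_1(x),\qquad f_2(x)=\frac{\one_{\{\langle x\rangle<0\}}}{\|x\|^p}+g_2(x),\qquad S_\ell=\sum_{n=1}^N\frac{f_\ell(n\alpha)}{n^p}\quad(\ell=1,2). \]

\subsection{Singularities of order 1}

The following statement contains the main theorem of \cite{BFH}, which is Theorem 2 there.

\begin{thm}\label{main}
Let $p=1$, let $g_1,g_2$ have bounded variation on $[0,1]$, and put
\[ E_{\ell,N}=\frac12(\log N)^2+\log N\log\log N-\Big(c-\int_0^1g_\ell(x)\dd x\Big)\log N . \]
For every $\mu\ll\lambda$,
\[ (X_1,X_2):=\bigg(\frac{S_1-E_{1,N}}{(\pi/2)\log N},\frac{S_2-E_{2,N}}{(\pi/2)\log N}\bigg)\overset{d}{\to}\Stab(1,1)\otimes\Stab(1,1). \]
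If \eqref{bv} holds, the rate is $\ll(\log N)^{-1/2}(\log\log N)^2$, where the implied constant depends only on $L,g_1,g_2$.
\end{thm}

\begin{cor}\label{maincor}
In the setting of Theorem \ref{main}, and with the same rate,
\[ \frac{X_1-X_2}{2}\overset{d}{\to}\Stab(1,0) \qquad\text{and}\qquad \frac{X_1+X_2}{2}-\frac{2\log2}{\pi}\overset{d}{\to}\Stab(1,1). \]
\end{cor}

To obtain Theorem \ref{cot}, take $g_2=0$, and take for $g_1$ either $\pi\cot(\pi x)-1/\langle x\rangle$ or $\pi|\cot(\pi x)|-1/\|x\|$. These functions have bounded variation, and their means are $0$ and $2\log(2/\pi)$.

\subsection{Higher order singularities}

The same argument also gives \cite[Theorem 4]{BFH}.

\begin{thm}\label{higher}
Let $p>1$, and suppose that $|g_1(x)|,|g_2(x)|\ll\|x\|^{-p'}$ for some $0\le p'<p$. Put $\sigma=\zeta(2p)\big(\frac{6}{\pi^2}\cos(\frac{\pi}{2p})\Gamma(1-\frac1p)\big)^p$. For every $\mu\ll\lambda$,
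\[ \frac{(S_1,S_2)}{\sigma(\log N)^p}\overset{d}{\to}\Stab(1/p,1)\otimes\Stab(1/p,1). \]
If \eqref{bv} holds, the rate is $\ll\big((\log\log N)^2/\log N\big)^{p/(p+1)}$, where the implied constant depends only on $L,g_1,g_2,p$.
\end{thm}

The exponent of $1/\log N$ in \cite{BFH} is $\min\{\frac{p}{2(p+1)},\frac1p\}$. For $1<p<2$, the statement there includes a centering term $c_p\log N$, with $c_p$ given by explicit integrals. We check at the end of the paper that $c_p=0$.

Section \ref{farey} establishes the Poisson approximation. Theorem \ref{main} and Corollary \ref{maincor} are deduced in Section \ref{proofmain}, and Theorem \ref{higher} in Section \ref{proofhigher}.

\section{Independence properties of Farey fractions}\label{farey}

From now on $N$ is large, and
\[ T=\log N,\qquad \theta=\frac12+\frac1T . \]
Note that $y^\theta\asymp y^{1/2}$ for $1\le y\le N^2$. We write $e(x)=e^{2\pi ix}$ and $\widehat w(y)=\int_{\mathbb{R}}w(x)e(-xy)\dd x$. For a $1$-periodic function, the hat denotes Fourier coefficients, and norms are taken on $([0,1],\lambda)$.

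The letter $r=a/q$ always denotes a reduced fraction with $a\in\mathbb{Z}$ and $q\ge1$. For integrable $w:\mathbb{R}\to\mathbb{C}$, put
\[ x_r=q^2(\alpha-r),\qquad P_qw(\alpha)=\sum_{\substack{a\in\mathbb{Z}\\ \gcd(a,q)=1}}w(x_{a/q}). \]
The function $P_qw$ has period $1$. Splitting the sum into residue classes modulo $q$ gives
\begin{equation}\label{fourier}
\widehat{P_qw}(k)=\frac{c_q(k)}{q^2}\,\widehat w\Big(\frac{k}{q^2}\Big),\qquad\text{in particular}\qquad \int_0^1P_qw=\frac{\varphi(q)}{q^2}\int_{\mathbb{R}}w .
\end{equation}
Here $c_q(k)=\sum_{a\bmod q,\ \gcd(a,q)=1}e(ak/q)$ is the Ramanujan sum and $\varphi$ is Euler's function.

Let $\tau(k)$ be the number of positive divisors of $k\neq 0$. We use three textbook facts (see e.g.\ \cite{AP}). The first is
\begin{equation}\label{totient}
\sum_{q\le y}\frac{\varphi(q)}{q^2}=\frac{\log y}{\zeta(2)}+\mathrm{const}+O(y^{-1/2})\qquad(y\ge1).
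\end{equation}
The other two are $|c_q(k)|\le\sum_{d\mid\gcd(q,k)}d$ and $\sum_{k\ge1}\tau(k)^2k^{-s}=\zeta(s)^4/\zeta(2s)$ for $s>1$. The bound for $c_q(k)$ yields $\sum_{q\le N}|c_q(k)|q^{-s}\le\tau(k)\sum_{n\le N}n^{-s}$ for $s\ge1$ and $k\ne0$. Hence
\begin{equation}\label{ram}
\sum_{q\le N}\frac{|c_q(k)|}{q}\ll T\tau(k),\qquad \sum_{q\le N}\frac{|c_q(k)|}{q^{5/4}}\ll\tau(k),\qquad \sum_{k\ne0}\frac{\tau(k)^2}{|k|^{2\theta}}\ll T^4 .
\end{equation}

By a \emph{bump} we mean a bounded, even, compactly supported function $\omega\ge0$ that is nonincreasing on $[0,\infty)$. The first lemma will control fractions with nearby denominators.

\begin{lem}\label{pairs}
Let $\omega$ be a bump with integral $m$. If $r$ and $r'$ run over the fractions with denominators $q$ and $q'$, then
\[ \int_0^1\sum_{r\ne r'}\omega(x_r)\omega(x_{r'})\dd\alpha\le\frac{m^2}{qq'} . \]
\end{lem}

\begin{proof}
The function $G(y)=\int_{\mathbb{R}}\omega(q^2x)\omega(q'^2(x+y))\dd x$ has integral $m^2/(qq')^2$. It is even and nonincreasing on $[0,\infty)$, because every bump is a superposition of indicators of symmetric intervals. By periodicity, the left-hand side equals $\sum G(r-r')$, summed over $r\in[0,1)$ and $r'\ne r$. Let $d=\gcd(q,q')$. Each difference $r-r'$ is a nonzero multiple of $d/(qq')$, and each multiple occurs at most $d$ times. The sum is therefore at most $d\sum_{n\ne0}G(nd/(qq'))\le qq'\int G$.
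\end{proof}

The second lemma says that fractions with large denominators are nearly uncorrelated with any function of small variation.

\begin{lem}\label{distant}
Let $w$ be bounded and compactly supported with $\int|w|\le1$, and let $U=\sum_{Q<q\le Q'}P_qw$, where $1\le Q<Q'\le N$. Let $F$ be $1$-periodic with $|F|\le1$ and variation at most $V$ on $[0,1]$. Then for $1\le K\le N^2$,
\[ \int_0^1FU-\int_0^1F\int_0^1U\ll\Big(\frac VK\Big)^{1/2}\|U\|_2+\frac{T^3K^{1/2}}{Q}. \]
\end{lem}

\begin{proof}
Let $F_K(\alpha)=K\int_0^{1/K}F(\alpha+y)\dd y$. It has the same mean as $F$, and $\|F-F_K\|_2^2\le2\|F-F_K\|_1\le2V/K$. So the first error term covers the replacement of $F$ by $F_K$. For $k\ne0$, we have
\[ |\widehat{F_K}(k)|\le|\widehat F(k)|\min\Big\{1,\frac K{|k|}\Big\}\le|\widehat F(k)|\frac{K^\theta}{|k|^\theta},\qquad |\widehat U(k)|\le\frac1Q\sum_{q\le N}\frac{|c_q(k)|}{q}\ll\frac{T\tau(k)}{Q}. \]
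By the Cauchy--Schwarz inequality and \eqref{ram}, $\sum_{k\ne0}|\widehat{F_K}(-k)\widehat U(k)|\ll T^3K^{\theta}/Q$. Parseval's identity completes the proof.
\end{proof}

If the points $x_r$ with $q\le N$ formed a Poisson process of intensity $T/\zeta(2)$, the error term in the next lemma would be zero.

\begin{lem}\label{poisson}
Assume \eqref{bv}, and fix $C\ge1$. Let $w:\mathbb{R}\to\mathbb{C}$ have total variation at most $T^C$. Suppose that $|1+w|\le1$, and that $|w|\le\omega$ for a bump $\omega$ with integral $m$. Then, with $\Psi=\frac{T}{\zeta(2)}\int w$,
\[ \E_\mu\prod_{r:\,q\le N}\big(1+w(x_r)\big)=e^\Psi+O_{L,C}\bigg(\frac1T+m\log T+\frac{m^2T\log T}{1+|\re\Psi|}\bigg). \]
\end{lem}

\begin{proof}
Let $J=\lfloor T/((C+10)\log T)\rfloor$ and $B=N^{1/J}$, so that $B\ge T^{C+10}$ and $\log B\asymp\log T$. Put $\eta=m\log B$ and $u=\Psi/J$. Then $|u|\le\eta$, and $\re u\le0$ because $\re w\le0$. Both the expectation and $e^\Psi$ have modulus at most $1$, so we may assume $\eta\le1$.

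Let $\mathcal{F}_j$ be the block of fractions with $B^{j-1}<q\le B^j$. Writing $w_r=w(x_r)$, set
\[ \Phi_j=\prod_{r:\,q\le B^j}(1+w_r),\qquad z_j=\E_\mu\Phi_j,\qquad U_j=\sum_{r\in\mathcal{F}_j}w_r\qquad(0\le j\le J). \]
We want to compute $z_J$. We repeatedly use that $|\prod(1+w_r)-1|\le\sum|w_r|$ for any set of fractions. By \eqref{fourier}, $\int_0^1\sum_{r\in\mathcal{F}_j}|w_r|\ll\eta$. Hence
\begin{equation}\label{step}
z_1=1+O(\eta)\qquad\text{and}\qquad z_j-z_{j-1}\ll\eta .
\end{equation}

Let $2\le j\le J$. Inserting the factors from $\mathcal{F}_j$ one at a time, we get $\Phi_j-\Phi_{j-1}=\sum_{r\in\mathcal{F}_j}w_r\Pi_r$. Here $\Pi_r$ is $\Phi_{j-2}$ times a product of factors $1+w_{r'}$ with $r'\in\mathcal{F}_{j-1}\cup\mathcal{F}_j$ and $r'\ne r$. Thus Lemma \ref{pairs} gives
\begin{equation}\label{near}
\|\Phi_j-\Phi_{j-1}-\Phi_{j-2}U_j\|_1\le\int_0^1\sum_{\substack{r,r'\in\mathcal{F}_{j-1}\cup\mathcal{F}_j\\ r\ne r'}}|w_rw_{r'}|\dd\alpha\ll\eta^2 .
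\end{equation}
Since $|w_r|^2\le2|w_r|$, the same bound shows that $\|U_j\|_2^2\ll\eta+\eta^2\ll1$.

The factors of $\Phi_{j-2}$ have modulus at most $1$. Its variation on $[0,1]$ is therefore at most the sum of their variations, which is at most $\sum_{q\le B^{j-2}}\varphi(q)T^C\le T^CB^{2j-4}$. Apply Lemma \ref{distant} to the periodic extension of $\rho\Phi_{j-2}/(1+L)$, with $V\ll T^CB^{2j-4}$, $Q=B^{j-1}$ and $K=B^{2j-3}$. The error is $\ll(T^C/B)^{1/2}+T^3B^{-1/2}\ll T^{-2}$. Moreover, $\int_0^1U_j=u+O(B^{-1/2})$ by \eqref{fourier} and \eqref{totient}. It follows that
\[ \E_\mu(\Phi_{j-2}U_j)=uz_{j-2}+O(T^{-2}). \]
Together with \eqref{step} and \eqref{near}, this yields the recursion
\[ z_j=z_{j-1}+uz_{j-2}+O(\eta^2+T^{-2})=e^uz_{j-1}+O(\eta^2+T^{-2}). \]
As $|u|\le 1$ and $\re u\le0$, we have $\sum_{0\le n<J}|e^{nu}|\ll J/(1+|\re\Psi|)$. Iterating the recursion, we find
\[ z_J=e^{(J-1)u}z_1+O\bigg(\frac{J(\eta^2+T^{-2})}{1+|\re\Psi|}\bigg). \]
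Finally, $e^{(J-1)u}z_1=e^\Psi+O(\eta)$ and $J\eta^2\ll m^2T\log T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Overview}

Let
\[ R=T^6,\qquad h(x)=\frac1x\one_{\{1/R\le x\le R\}},\qquad W_1=\sum_{r:\,q\le N}h(x_r),\qquad W_2=\sum_{r:\,q\le N}h(-x_r). \]
We first show that $S_\ell-\zeta(2)W_\ell$ is almost constant. Lemma \ref{poisson} then gives the characteristic function of $(W_1,W_2)$, and a smoothing argument gives the rate.

\subsection{Reduction to densities of bounded variation}

Every probability density is an $L^1$-limit of smooth probability densities. Changing the density by $\varepsilon$ in $L^1$ changes every probability by at most $\varepsilon$. So, as in \cite[Lemma 6]{BFH}, the limit laws for all $\mu\ll\lambda$ follow from the case \eqref{bv}, which we assume from now on. Implied constants may depend on $L,g_1,g_2$, and on $p$ when it occurs.

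\subsection{Away from the singularity}

Let $\mathcal{E}$ be the set of $\alpha\in[0,1]$ such that $|x_r|<1/R$ for some $r$ with $q\le N$. By \eqref{fourier}, $\mu(\mathcal{E})\ll\lambda(\mathcal{E})\ll T/R$.

\begin{lem}\label{away}
There are functions $\xi_1,\xi_2$ with $\|\xi_\ell\|_1\ll\log T$ such that, almost everywhere outside $\mathcal{E}$,
\[ S_\ell=\zeta(2)W_\ell+\frac{T^2}{2}+\bigg(\int_0^1g_\ell-\log(2R)+\frac{2\zeta'(2)}{\zeta(2)}\bigg)T+\xi_\ell . \]
\end{lem}

\begin{proof}
The substitution $\alpha\mapsto1-\alpha$ reduces the case $\ell=2$ to the case $\ell=1$. The sum $G=\sum_{n\le N}g_1(n\alpha)/n$ has mean $T\int_0^1g_1+O(1)$. Since $\widehat{g_1}(k)\ll1/|k|$, for $k\ne0$ we have
\[ \widehat G(k)=\sum_{n\mid k,\ n\le N}\frac{\widehat{g_1}(k/n)}{n}\ll\frac{\tau(k)}{|k|}. \]
Hence $\|G-T\int_0^1g_1\|_2\ll1$.

The remainder $S_1-G$ is the sum of $1/(n(n\alpha-b))$ over all integers $1\le n\le N$ and $b$ with $0<n\alpha-b\le1/2$. Write $(b,n)=j(a,q)$ with $\gcd(a,q)=1$. Then $n(n\alpha-b)=j^2x_r$ and $n\alpha-b=jx_r/q$, so
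\begin{equation}\label{group}
S_1-G=\sum_{jq\le N}\frac1{j^2}\sum_{\gcd(a,q)=1}\frac{\one_{\{0<x_r\le q/(2j)\}}}{x_r}.
\end{equation}
Put $v_{j,q}(x)=x^{-1}\big(\one_{(0,q/(2j)]}(x)-\one_{(0,R]}(x)\big)$. Outside $\mathcal{E}$, formula \eqref{group} becomes
\[ S_1-G=\sum_{jq\le N}\frac{P_qh}{j^2}+D,\qquad\text{where}\qquad D=\sum_{jq\le N}\frac{P_qv_{j,q}}{j^2}. \]
Since $\sum_{j>N/q}j^{-2}\ll q/N$, the first sum differs from $\zeta(2)W_1$ by $O(\sum_{q\le N}(q/N)P_qh)$. By \eqref{fourier}, this error has $L^1$-norm $\ll\int h\ll\log T$. It remains to find the mean and the variance of $D$.

Using $\int v_{j,q}=\log\frac{jq}{2R}-2\log j$, the identity $\sum_{q\mid n}\varphi(q)=n$, and \eqref{totient}, we get
\begin{align*}
\int_0^1D&=\sum_{n\le N}\frac1n\log\frac{n}{2R}-2\sum_{j\le N}\frac{\log j}{j^2}\sum_{q\le N/j}\frac{\varphi(q)}{q^2}\\
&=\frac{T^2}{2}-T\log(2R)+\frac{2\zeta'(2)}{\zeta(2)}T+O(\log T).
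\end{align*}

For $y\ne0$, we have $\widehat{v_{j,q}}(y)=I(Ry)-I(qy/(2j))$, where $I(z)=\int_1^\infty e(-xz)x^{-1}\dd x$. Integration by parts gives $I(z)\ll1/|z|$ for $|z|\ge1$, and $I(z)\ll1+\log(1/|z|)$ for $0<|z|<1$. Thus $I(z)\ll|z|^{-\beta}$ uniformly in $1/2\le\beta\le1$. Taking $\beta=\theta$ in the first term and $\beta=3/4$ in the second, we obtain
\[ \widehat{v_{j,q}}\Big(\frac k{q^2}\Big)\ll\frac{q}{R^{1/2}|k|^\theta}+\frac{(jq)^{3/4}}{|k|^{3/4}}\qquad(k\ne0,\ q\le N). \]
Now \eqref{fourier} and \eqref{ram} show that
\[ \widehat D(k)\ll\frac{T\tau(k)}{R^{1/2}|k|^\theta}+\frac{\tau(k)}{|k|^{3/4}}\quad(k\ne0),\qquad\text{so}\qquad \sum_{k\ne0}|\widehat D(k)|^2\ll\frac{T^6}{R}+1\ll1. \qedhere \]
\end{proof}

\subsection{Close to the singularity}

Put $X=(X_1,X_2)$, and write $|t|=|t_1|+|t_2|$ for $t\in\mathbb{R}^2$.

\begin{lem}\label{charf}
For all $t\in\mathbb{R}^2$,
\[ \E_\mu e^{it\cdot X}-e^{\Lambda_1(t_1)+\Lambda_1(t_2)}\ll(1+|t|)\frac{(\log T)^3}{T}. \]
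\end{lem}

\begin{proof}
The claim is trivial for $|t|>T$, so let $|t|\le T$. Put
\[ \kappa=\frac{\zeta(2)}{(\pi/2)T}=\frac{\pi}{3T},\qquad \delta=\frac2\pi\Big(1-\gamma+\log\frac R\kappa\Big). \]
Substituting the definition of $E_{\ell,N}$ into Lemma \ref{away} gives $X_\ell=\kappa W_\ell-\delta+2\xi_\ell/(\pi T)$ outside $\mathcal{E}$. With $w(x)=\exp\big(i\kappa(t_1h(x)+t_2h(-x))\big)-1$, it follows that
\begin{equation}\label{toproduct}
\E_\mu e^{it\cdot X}=e^{-i\delta(t_1+t_2)}\,\E_\mu\prod_{r:\,q\le N}\big(1+w(x_r)\big)+O\Big(\frac TR+\frac{|t|\log T}{T}\Big).
\end{equation}
The variation of $w$ is at most $2\kappa|t|R\le T^7$. Also, $|w|$ is dominated by the bump $\kappa|t|\min\{R,1/|x|\}\one_{\{|x|\le R\}}$, whose integral is $m\ll|t|(\log T)/T$.

To evaluate $\Psi$, we use the classical L\'evy--Khintchine formula for the $1$-stable law (see \cite[Section 14]{SA}):
\[ \int_0^\infty\frac{e^{isy}-1-isy\one_{\{y\le1\}}}{y^2}\dd y=-\frac\pi2|s|-is\log|s|+i(1-\gamma)s\qquad(s\in\mathbb{R}). \]
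The ranges $y<1/R$ and $y>R$ contribute $O((1+s^2)/R)$. Substituting $x=1/y$, we get for $s\ll1$
\[ \int_{1/R}^R(e^{is/x}-1)\dd x=-\frac\pi2|s|-is\log|s|+is(1-\gamma+\log R)+O(1/R). \]
Take $s=\kappa t_1$ and $s=\kappa t_2$, and note that $\kappa T/\zeta(2)=2/\pi$. This gives
\[ \Psi=\frac{T}{\zeta(2)}\int w=\Lambda_1(t_1)+\Lambda_1(t_2)+i\delta(t_1+t_2)+O(T/R). \]
In particular, $1+|\re\Psi|\gg1+|t|$. The claim follows on applying Lemma \ref{poisson} to \eqref{toproduct}.
\end{proof}

\subsection{Completing the proof}

What remains is a routine smoothing argument of Esseen type. We state it so that it also covers $p>1$.

\begin{lem}\label{smooth}
Let $p\ge1$ and $d\in\{1,2\}$. Let $\nu$ be a product of $d$ laws, each equal to $\Stab(1/p,0)$ or $\Stab(1/p,1)$. Suppose that the characteristic functions of $\nu$ and of a random vector $Y$ differ by at most $\Delta(1+|t|)^{1/p}$ for all $t$, where $0<\Delta\le1/2$. Then their Kolmogorov distance is $\ll_p(\Delta\log(1/\Delta))^{p/(p+1)}$.
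\end{lem}

\begin{proof}
Put $\varepsilon=(\Delta\log(1/\Delta))^{p/(p+1)}$ and $M=\varepsilon^{-p}$. The marginals of $\nu$ have bounded densities, and $\nu$ has mass $O(M^{-1/p})=O(\varepsilon)$ outside the cube $[-M,M]^d$.

Given an interval $I\subseteq[-M,M]$, enlarge or shrink it by $\varepsilon$ at both ends. Convolve the indicator of the resulting (possibly empty) interval with the triangular probability density on $[-\varepsilon,\varepsilon]$. This produces functions $0\le\chi^-\le\one_I\le\chi^+\le1$ with $\int(\chi^+-\chi^-)\ll\varepsilon$ and $\widehat{\chi^\pm}(s)\ll\min\{M,|s|^{-1},\varepsilon^{-2}|s|^{-3}\}$. Hence
\[ \int|\widehat{\chi^\pm}(s)|\dd s\ll\log\frac1\varepsilon,\qquad \int(1+|s|)^{1/p}|\widehat{\chi^\pm}(s)|\dd s\ll\varepsilon^{-1/p}. \]
Bound the indicator of a box $A\subseteq[-M,M]^d$ from above and below by products of such functions. Fourier inversion gives
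\[ \Pr(Y\in A)-\nu(A)\ll\varepsilon+\Delta\varepsilon^{-1/p}\log(1/\varepsilon)\ll\varepsilon . \]
Taking $A=[-M,M]^d$ shows that $Y$, too, lies outside the cube with probability $O(\varepsilon)$. The estimate therefore extends to unbounded boxes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
By Lemma \ref{charf}, we may apply Lemma \ref{smooth} to $X$ with $p=1$ and $\Delta\asymp(\log T)^3/T$. The resulting rate is $T^{-1/2}(\log T)^2$, which proves the theorem. For the corollary, take $t=(s/2,\pm s/2)$ in Lemma \ref{charf}, use
\[ \Lambda_1(s/2)+\Lambda_1(-s/2)=-|s|,\qquad 2\Lambda_1(s/2)=\Lambda_1(s)+\frac{2\log2}{\pi}is, \]
and apply Lemma \ref{smooth} with $d=1$.
\end{proof}

\section{Proof of Theorem \ref{higher}}\label{proofhigher}

Again we may assume \eqref{bv}. After increasing $p'$, we may also assume that $p'>1$ and $\beta:=p-p'\in(0,1)$. Define $W_1,W_2$ and $\mathcal{E}$ as before, now with
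\[ R=T^{2p/(p-1)},\qquad h(x)=x^{-p}\one_{\{1/R\le x\le R\}}. \]
Let $Y=(S_1,S_2)/(\sigma T^p)$. By Lemma \ref{smooth}, it suffices to prove that
\begin{equation}\label{charfp}
\E_\mu e^{it\cdot Y}-e^{\Lambda_p(t_1)+\Lambda_p(t_2)}\ll(1+|t|)^{1/p}\frac{\log T}{T}.
\end{equation}
This is trivial unless $s:=|t|/T^p\le1$, which we assume.

Group the terms as in \eqref{group}. A fraction $r$ with $x_r>0$ contributes $x_r^{-p}\sum_j j^{-2p}$ to the singular part of $S_1$, where $j\le\min\{N/q,\,q/(2x_r)\}$. The omitted part of the series for $\zeta(2p)$ is $\ll q/N+(x_r/q)^\beta$. The same holds for $S_2$ with $-x_r$ in place of $x_r$. Furthermore, if $n=jq$ and $n\|n\alpha\|=j^2|x_r|$, then $g_\ell(n\alpha)/n^p\ll j^{-2}q^{-\beta}|x_r|^{-p'}$. Therefore, outside $\mathcal{E}$,
\[ S_\ell-\zeta(2p)W_\ell\ll Z:=\sum_{r:\,q\le N}\bigg(\frac{q}{N|x_r|^p}+\frac{1}{q^\beta|x_r|^{p'}}+\frac{\one_{\{|x_r|>R\}}}{|x_r|^p}\bigg). \]
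The function $\min\{1,\cdot\}$ is subadditive, and $\int_{\mathbb{R}}\min\{1,y|x|^{-b}\}\dd x\ll_b y^{1/b}$ for $b>1$. So \eqref{fourier} gives
\[ \E_\mu\min\{1,sZ\}\ll\sum_{q\le N}\frac1q\bigg(\Big(\frac{sq}{N}\Big)^{1/p}+\Big(\frac{s}{q^\beta}\Big)^{1/p'}+sR^{1-p}\bigg)\ll s^{1/p}=\frac{|t|^{1/p}}{T}. \]
Since also $\mu(\mathcal{E})\ll1/T$, we may replace $Y$ in \eqref{charfp} by $\kappa(W_1,W_2)$, where $\kappa=\zeta(2p)/(\sigma T^p)$.

Define $w$ as in the proof of Lemma \ref{charf}, with the new $\kappa$ and $h$. Its variation is $\ll R^p$. It is dominated by the bump $\min\{2,\kappa|t||x|^{-p}\}\one_{\{|x|\le R\}}$, whose integral is $m\ll|t|^{1/p}/T$. The classical integral \cite[Section 14]{SA}
\[ \int_0^\infty(e^{iyx^{-p}}-1)\dd x=\Gamma\Big(1-\frac1p\Big)\cos\Big(\frac\pi{2p}\Big)\Lambda_p(y) \]
and the definition of $\sigma$ give
\[ \Psi=\Lambda_p(t_1)+\Lambda_p(t_2)+O(TR^{-1}+TR^{1-p})=\Lambda_p(t_1)+\Lambda_p(t_2)+O(1/T). \]
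Hence $1+|\re\Psi|\gg(1+|t|)^{1/p}$, and Lemma \ref{poisson} proves \eqref{charfp}. \qed

\medskip

Finally, let $1<p<2$ and $H(x)=x^p\log(1+\frac1{x(x+2)})$. The centering constant in \cite[Theorem 4]{BFH} is
\[ c_p=\frac{6\zeta(2p)}{\pi^2}\bigg(\frac1{p+1}+\frac{p-1}{2(p+1)}\log\frac43+I_1-\frac{I_2}{p+1}+I_3\bigg), \]
where
\begin{gather*}
I_1=\int_1^\infty\Big(x^{p-2}-\frac{\lfloor x\rfloor^p}{x^2+x}\Big)\dd x,\qquad I_2=\int_1^\infty\frac{x^{p-2}(6x+4)}{(x+1)(x+2)}\dd x,\\
I_3=\int_1^\infty\Big(x-\lfloor x\rfloor-\frac12\Big)H'(x)\dd x .
\end{gather*}
We have $\int_n^{n+1}\lfloor x\rfloor^p(x^2+x)^{-1}\dd x=H(n)$. Euler's summation formula, followed by an integration by parts, thus gives
\[ I_1+I_3=\int_1^\infty\big(x^{p-2}-H(x)\big)\dd x-\frac12\log\frac43=\frac{I_2-1+\log\frac43}{p+1}-\frac12\log\frac43 . \]
Hence $c_p=0$, and the normalization in Theorem \ref{higher} is the same as in \cite{BFH}.

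\end{document}
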